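\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mrst}{Main Result}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Ex{\mathbb E}
\newcommand\Wp{\mathcal W_p}
\newcommand\Wt{\mathcal W_2}
\newcommand\dwp{d_{\Wp}}
\newcommand\dwt{d_{\Wt}}
\newcommand\id{\mathrm{id}}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\proj{\mathfrak p}
\newcommand\inner[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\law}{Law}
\DeclareMathOperator{\supp}{supp}

\title[Isometric embeddings of Wasserstein spaces]{Isometric embeddings of Wasserstein spaces:\\ the Hilbertian and the Riemannian case}
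\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geh\'er, Titkos and Virosztek determined the bijective isometries of Wasserstein spaces over Hilbert spaces. We remove surjectivity and classify all distance preserving maps $\Wp(E)\to\Wp(F)$, where $1<p<\infty$ and $E,F$ are separable real Hilbert spaces with $\dim E\geq2$. For $p\neq2$ such a map takes the product with a fixed measure. For $p=2$ it sends $\mu$ to the law of a random linear expression in independent samples from $\mu$, and we determine exactly which expressions occur. In particular, $\Wp(\R^n)$ is isometric to none of its proper subsets when $n\geq2$. Over complete Riemannian manifolds of dimension at least two, we prove that every isometric embedding is affine if $p\neq2$. If the two manifolds have the same dimension, then the isometric embeddings are precisely the lifts along finite Riemannian coverings. The latter holds for $p=2$ as well, unless the source manifold splits off a line.
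\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intro}

The Wasserstein space $\Wp(X)$ consists of probability measures on a metric space $X$, at distances given by optimal transport. Its symmetries show how much of the structure of measures is encoded in these distances. Kloeckner \cite{K} found the isometry group of $\Wt(\R^n)$. For $n\geq2$ it is generated by the isometries of $\R^n$ and by the maps that apply a fixed orthogonal transformation to each measure about its own barycenter. Geh\'er, Titkos and Virosztek \cite{GTV3} extended this to separable Hilbert spaces, and proved that for $p\neq2$ only the isometries of the underlying space remain. Rigidity theorems are also known in negative and positive curvature \cite{BK,SR}, for smooth norms \cite{BSTV1} and for generic compact spaces \cite{BSTV2}. Recently Lenze \cite{L} settled the quadratic case over complete Riemannian manifolds: $\Wt(M)$ has isometries that do not come from $M$ exactly when $M$ has a Euclidean factor (see also \cite{CGKS}).

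All these theorems concern bijections. Much less is known about \emph{isometric embeddings}, that is, distance preserving maps that need not be onto. Self-embeddings have been described over discrete spaces \cite{GTV1} and in dimension one \cite{GTV2}, where quantile functions turn $\Wp(\R)$ into a convex subset of $L^p$. For maps into Wasserstein spaces over Heisenberg groups, the question of existence was decided in \cite{BTV}. As far as we know, no classification was available even for maps of $\Wp(\R^2)$ into itself. The usual proofs of rigidity start from a metric characterization of Dirac measures. This is of no use for a map that is not onto, and indeed the range of an isometric embedding may contain no Dirac measure.

Starting from \cite{GTV3}, this paper has two goals:
\begin{itemize}
\item[-] \emph{to classify all isometric embeddings between Wasserstein spaces over Hilbert spaces;}
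\item[-] \emph{to prove rigidity over Riemannian manifolds without assuming surjectivity.}
\end{itemize}
The answer for $p=2$ involves the following object.

\begin{definition}[Sampling scheme]\label{def:scheme}
Let $E,F$ be separable real Hilbert spaces. A \emph{sampling scheme} consists of a random vector $b\in F$ with $\Ex|b|^2<\infty$ and random bounded operators $A_1,A_2,\ldots\colon E\to F$ such that almost surely
\begin{equation}\label{eq:S1}
A_i^*A_j=0\quad(i\neq j),\qquad A_i^*A_i=w_i\,\id,
\end{equation}
with random numbers $w_i\geq0$ of sum $1$, and such that an independent copy $(b',A_1',A_2',\dots)$ almost surely satisfies
\begin{equation}\label{eq:S2}
\sum_iA_i=\sum_jA_j',\qquad A_i^*A_j'\in[0,\infty)\cdot\id,\qquad A_i^*(b-b')=0\qquad(i,j\geq1).
\end{equation}
\end{definition}

The series converge in operator norm by \eqref{eq:S1}. We write $m(\mu)$ for the barycenter of $\mu$. A map $\Phi$ between Wasserstein spaces is \emph{affine} if $\Phi(\mu)=\int\Phi(\delta_y)\dd\mu(y)$ for all $\mu$. Throughout, a \emph{manifold} is a smooth, complete, connected, finite dimensional Riemannian manifold without boundary, and linear isometries need not be onto.

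\begin{mrst}
\emph{Let $1<p<\infty$. Let $E,F$ be separable real Hilbert spaces and $M,N$ manifolds, with $\dim E\geq2$ and $\dim M\geq2$.}
\begin{itemize}
\item[(a)] \emph{If $p\neq2$, then the isometric embeddings $\Wp(E)\to\Wp(F)$ are exactly the maps}
\begin{equation}\label{eq:product}
\Phi(\mu)=(V_\#\mu)*\nu,
\end{equation}
\emph{where $V\colon E\to F$ is a linear isometry and $\nu\in\Wp(F)$ is supported on a translate of $(VE)^\perp$.}
\item[(b)] \emph{The isometric embeddings $\Wt(E)\to\Wt(F)$ are exactly the maps}
\begin{equation}\label{eq:sampling}
\Phi(\mu)=\law\Big(b+Vm(\mu)+\sum_iA_i\big(X_i-m(\mu)\big)\Big),
\end{equation}
\emph{where $V\colon E\to F$ is a linear isometry, $(b,A_1,A_2,\dots)$ is a sampling scheme, and $X_1,X_2,\dots$ have law $\mu$ and are independent of each other and of the scheme.}
\item[(c)] \emph{If $p\neq2$, then every isometric embedding $\Wp(M)\to\Wp(N)$ is affine.}
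\item[(d)] \emph{Let $\dim N\leq\dim M$. If $p=2$, assume that $M$ is not a Riemannian product $M'\times\R$. Then the isometric embeddings $\Wp(M)\to\Wp(N)$ are exactly the maps}
\begin{equation}\label{eq:lift}
\Phi(\mu)=\int_M\frac1{\deg\proj}\sum_{z\in\proj^{-1}(y)}\delta_z\dd\mu(y),
\end{equation}
\emph{where $\proj\colon N\to M$ is a finite Riemannian covering.}
\end{itemize}
\end{mrst}

Parts (a) and (b) contain the descriptions of the isometry groups in \cite{K,GTV3} for $p>1$ and $\dim E\geq2$, and (d) contains the rigidity statement of \cite{L}. We do not use these results. It also follows that every isometric embedding of $\Wp(\R^n)$ into itself is onto, and that more than one sample can occur in \eqref{eq:sampling} precisely when $\dim F\geq2\dim E$.

Section \ref{s:examples} shows that the listed maps are isometric embeddings. In Subsection \ref{ss:not2} we prove (c) and (a). We move the atoms of a finitely supported measure one at a time and show that different atoms move disjoint parts of the image. This rests on the equality case of Clarkson's inequality, an idea that goes back to Lamperti's description of the linear isometries of $L^p$ \cite{La}. For $p=2$ this disjointness fails. In Subsection \ref{ss:2} we represent $\Phi$ instead by a random affine function of the positions of the atoms. Since the atoms can be interchanged without colliding, this function is exchangeable, and the monotonicity of optimal couplings then leads to \eqref{eq:sampling}. The passage from exchangeability to independent samples follows the pattern of the representation theorems of Kallenberg \cite{Ka} and Kingman \cite{Ki}. We also take two ideas from \cite{K,GTV3}: complete geodesics are translations, and all couplings of orthogonally supported measures are optimal. In Section \ref{s:riem} we apply the Hilbertian results to tangent cones and prove (d). For manifolds with $\dim N>\dim M$ we obtain a normal form (Theorem \ref{thm:normal}), but not a full classification.

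We finish with notation and standard facts; see \cite{AGS,V}. For a complete separable metric space $(X,d)$, the space $\Wp(X)$ consists of the Borel probability measures with finite $p$-th moment, and
\[
\dwp(\mu,\nu)=\min\big\{\big(\Ex\,d(Y,Y')^p\big)^{1/p}:\ \law(Y)=\mu,\ \law(Y')=\nu\big\}.
\]
A minimizing pair $(Y,Y')$ and its law are called \emph{optimal}. If $(a,a')$ and $(c,c')$ lie in the support of an optimal coupling, then
\begin{equation}\label{eq:monotone}
d(a,a')^p+d(c,c')^p\leq d(a,c')^p+d(c,a')^p.
\end{equation}
Over a Hilbert space, if $\mu_0$ and $\nu_0$ are the translates of $\mu$ and $\nu$ with barycenter $0$, then
\begin{equation}\label{eq:bary}
\dwt^2(\mu,\nu)=|m(\mu)-m(\nu)|^2+\dwt^2(\mu_0,\nu_0).
\end{equation}
Geodesics in Wasserstein spaces are minimizing and have constant speed. In a Hilbert space we put $\exp_z(v)=z+v$. The gluing of couplings along a common marginal is used freely, and measurability of operators refers to the strong operator topology.

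\section{Embeddings obtained by sampling and by lifting}\label{s:examples}

The maps \eqref{eq:product} preserve distances. Indeed, convolution with $\nu$ does not increase them, and the orthogonal projection onto $VE$ gives the opposite inequality. For \eqref{eq:sampling} there is in general no such projection, and its role is taken over by the positivity in \eqref{eq:S2}.

\begin{proposition}\label{prop:converse}
Every map of the form \eqref{eq:sampling} is an isometric embedding of $\Wt(E)$ into $\Wt(F)$.
\end{proposition}

\begin{proof}
The terms of the series in \eqref{eq:sampling} are pairwise orthogonal, so it converges almost surely and in $L^2$. Its mean is zero. By \eqref{eq:bary} it is therefore enough to consider $\mu,\nu$ with barycenter $0$. If $(X_i,Y_i)$ are independent optimal pairs for $\mu,\nu$, independent of the scheme, then
\[
\dwt^2(\Phi(\mu),\Phi(\nu))\leq\Ex\sum_iw_i|X_i-Y_i|^2=\dwt^2(\mu,\nu).
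\]

For the opposite inequality, realize an optimal coupling of $\Phi(\mu)$ and $\Phi(\nu)$ as
\[
P=b+\sum_iA_iX_i,\qquad Q=b'+\sum_jA_j'Y_j.
\]
Here each of the two families of random variables has the prescribed law, but the families may depend on each other. Still \eqref{eq:S2} holds almost surely. Its first relation says that $\sum_iA_i$ is deterministic. The other two define a closed set of pairs, so they hold for any two points in the support of the law of the scheme. By symmetry also $A_j'^*(b-b')=0$.

Write $A_i^*A_j'=q_{ij}\id$. From $\sum_iA_i=\sum_jA_j'$ and \eqref{eq:S1} we get $\sum_jq_{ij}=w_i$ and $\sum_iq_{ij}=w_j'$. Expanding the square gives
\[
|P-Q|^2=|b-b'|^2+\sum_{i,j}q_{ij}|X_i-Y_j|^2.
\]
The positive measure $\Ex\sum_{i,j}q_{ij}\delta_{(X_i,Y_j)}$ has marginals $\Ex\sum_iw_i\delta_{X_i}=\mu$ and $\Ex\sum_jw_j'\delta_{Y_j}=\nu$. Hence $\Ex|P-Q|^2\geq\dwt^2(\mu,\nu)$.
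\end{proof}

\begin{example}
Let $X,X'$ be independent with law $\mu$. The simplest scheme with two samples gives $\mu\mapsto\law\big((X,X')/\sqrt2\big)\in\Wt(E\oplus E)$, which is the familiar tensorization of the quadratic cost. For a less expected example, let $\theta$ be an independent random angle with an arbitrary distribution, and put
\[
\Phi(\mu)=\law\Big(\frac{X+X'}2,\ \frac{X-X'}2\cos\theta,\ \frac{X-X'}2\sin\theta\Big)\in\Wt(E\oplus E\oplus E).
\]
Here $A_{1,2}\,x=\frac12(x,\pm x\cos\theta,\pm x\sin\theta)$, and $A_i^*A_j'=\frac14\big(1\pm\cos(\theta-\theta')\big)\id$. So $\Phi$ is an isometric embedding. It sends Dirac measures to Dirac measures. If $\theta$ is uniform, then the image of a two-point measure has a part spread uniformly over a circle.
\end{example}

\begin{example}
Let $\proj\colon N\to M$ be a finite Riemannian covering. The lifts of a minimizing geodesic from $y$ to $y'$ match the fibre over $y$ with the fibre over $y'$. Thus the map \eqref{eq:lift} does not increase distances. It does not decrease them either, since $\proj$ is $1$-Lipschitz and $\proj_\#\Phi(\mu)=\mu$. In the same way, a quotient by a compact group of isometries yields an isometric embedding onto the invariant measures \cite{LV,GKMS}. For instance, the Hopf fibration embeds the Wasserstein space over the $2$-sphere of radius $\frac12$ into that over the unit $3$-sphere.
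\end{example}

The restrictions $p>1$ and $\dim E\geq2$ cannot be dropped. For $0<p\leq1$ the transport cost between $\mu$ and $\nu$ depends only on $\mu-\nu$. Hence $\mu\mapsto\frac12\delta_0+\frac12(2^{1/p}\id)_\#\mu$ is an isometric embedding of $\Wp(E)$ onto a proper subset of itself. For $E=\R$, adding a fixed nonconstant quantile function has the same effect \cite{GTV2}. We do not classify embeddings in these cases. The extra assumption in (d) is needed because of Kloeckner's isometries acting on a Euclidean factor \cite{K,CGKS}.

\section{The classification of isometric embeddings over Hilbert spaces}\label{s:hilbert}

We begin by differentiating an isometric embedding at a finitely supported measure. Until the end of Subsection \ref{ss:not2}, each of $M$ and $N$ may be a manifold or a separable real Hilbert space, and $1<p<\infty$. The first lemma is standard, and we prove it in the Appendix.

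\begin{lemma}\label{lem:velocity}
Let $(\alpha_t)_{t_0\leq t\leq t_1}$ be a geodesic of speed $s$ in $\Wp(N)$, where $t_0<0<t_1$. There is a vector field $v$ with $\|v\|_{L^p(\alpha_0)}=s$ such that $\alpha_t=\exp(tv)_\#\alpha_0$ for all $t\in[t_0,t_1]$. If $Y$ is a random tangent vector at a random point $Z$ such that $\Ex|Y|^p=s^p$ and $\law(\exp_Z(tY))=\alpha_t$ for all $t$ near $0$, then $Y=v(Z)$ almost surely.
\end{lemma}

We call $v$ the \emph{velocity field} of the geodesic at time $0$.

For $x=(x_1,\dots,x_n)\in M^n$ put $\mu_x=\frac1n\sum_i\delta_{x_i}$. Tangent vectors $h=(h_1,\dots,h_n)$ at $x$ carry the norms $\|h\|_r=(\frac1n\sum_i|h_i|^r)^{1/r}$ and the pairing $\frac1n\sum_i\inner{h_i}{k_i}$. For a vector $a$ put $a^\sharp=|a|^{p-2}a$, with $0^\sharp=0$. We apply $\sharp$ to tuples and to vector fields pointwise.

\begin{lemma}\label{lem:derivative}
Let $\Phi\colon\Wp(M)\to\Wp(N)$ be an isometric embedding, let $x_1,\dots,x_n$ be distinct, and set $\alpha=\Phi(\mu_x)$. For a tangent vector $h$ at $x$ let $v_h$ be the velocity field of $t\mapsto\Phi(\mu_{\exp_x(th)})$ at $t=0$. Then $v_{th}=tv_h$ for $t\in\R$, $\|v_h\|_p=\|h\|_p$, and $\Phi(\mu_{\exp_xh})=\exp(v_h)_\#\alpha$ for all $h$ in a neighbourhood of $0$. Moreover,
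\begin{equation}\label{eq:pairing}
\int\inner{v_h^\sharp}{v_k}\dd\alpha=\frac1n\sum_i\inner{h_i^\sharp}{k_i}\qquad\text{for all }h,k.
\end{equation}
\end{lemma}

\begin{proof}
For two tuples close to $x$, it is optimal to match points with equal indices. So $t\mapsto\mu_{\exp_x(th)}$, $|t|\leq1$, is a geodesic of speed $\|h\|_p$ for all small $h$, and the first assertions follow from Lemma \ref{lem:velocity}.

As $t\downarrow0$, the distance between $\mu_{\exp_x(th)}$ and $\mu_{\exp_x(tk)}$ is $t\|h-k\|_p+o(t)$. The coupling $(\exp(tv_h),\exp(tv_k))_\#\alpha$ and dominated convergence show that the distance between their images is at most $t\|v_h-v_k\|_p+o(t)$. Hence $\|v_h-v_k\|_p\geq\|h-k\|_p$. Thus the differentiable function $s\mapsto\|v_h+sv_k\|_p^p-\|h+sk\|_p^p$ is nonnegative on $\R$ and vanishes at $0$. The vanishing of its derivative at $0$ is \eqref{eq:pairing}.
\end{proof}

\subsection{The case of $p\neq2$ -- isometric embeddings are affine}\label{ss:not2}

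\begin{theorem}\label{thm:affine}
If $p\neq2$ and $\dim M\geq2$, then every isometric embedding $\Phi\colon\Wp(M)\to\Wp(N)$ is affine.
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{lem:derivative}, and write $p'=p/(p-1)$. Testing against the fields $v_l^\sharp$ and $v_l$, for all $l$, we deduce from \eqref{eq:pairing} that
\begin{equation}\label{eq:both}
\|v_h\pm v_k\|_p\geq\|h\pm k\|_p,\qquad\|v_h^\sharp\pm v_k^\sharp\|_{p'}\geq\|h^\sharp\pm k^\sharp\|_{p'}.
\end{equation}
For $1<r<2$ and vectors $a,c$ in a Hilbert space we have
\begin{equation}\label{eq:clarkson}
|a+c|^r+|a-c|^r\leq2\big(|a|^2+|c|^2\big)^{r/2}\leq2|a|^r+2|c|^r,
\end{equation}
and the last inequality is strict unless $a=0$ or $c=0$.

Let $h=(h_1,0,\dots,0)$ and $k=(0,k_2,\dots,k_n)$. If $p<2$, the first part of \eqref{eq:both} gives
\[
\|v_h+v_k\|_p^p+\|v_h-v_k\|_p^p\geq2\|v_h\|_p^p+2\|v_k\|_p^p.
\]
If $p>2$, the second part gives the same inequality for $v_h^\sharp,v_k^\sharp$ and the exponent $p'<2$. In either case \eqref{eq:clarkson} shows that $|v_h||v_k|=0$ almost everywhere. Consequently, $v=v_h+v_k$ satisfies $\|v\|_p=\|h+k\|_p$ and $v^\sharp=v_h^\sharp+v_k^\sharp$. By \eqref{eq:pairing}, $\int\inner{v^\sharp}{v_{h+k}}\dd\alpha=\|h+k\|_p^p$. This is a case of equality in H\"older's inequality, so $v_{h+k}=v_h+v_k$. As one of the two summands vanishes at almost every point, for small $h,k$ we obtain
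\begin{equation}\label{eq:additive}
\Phi(\mu_{\exp_x(h+k)})+\Phi(\mu_x)=\Phi(\mu_{\exp_xh})+\Phi(\mu_{\exp_xk}).
\end{equation}

Fix a bounded Lipschitz function $\varphi$ on $N$ and put $G(x)=\int\varphi\dd\Phi(\mu_x)$. This is a continuous symmetric function on $M^n$. By \eqref{eq:additive}, near every tuple of distinct points, $G$ is the sum of a function of the first variable and a function of the other variables.

Let $\gamma\subset M$ be a short geodesic segment with endpoints $y,y'$, and let $\Omega$ be the set of $(n-1)$-tuples of distinct points of $M\setminus\gamma$. Subdividing $\gamma$, we see that $w\mapsto G(y,w)-G(y',w)$ is locally constant on $\Omega$. Since $\dim M\geq2$, both $M\setminus\gamma$ and $\Omega$ are connected, and $\Omega$ is dense in $M^{n-1}$. So $G(y,w)-G(y',w)$ does not depend on $w\in M^{n-1}$. By concatenating short segments, this holds for all $y,y'\in M$. By symmetry, $G(x)=c+\sum_ig(x_i)$ for a constant $c$ and a function $g$. Evaluating at the tuples $(y,\dots,y)$ yields
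\[
\int\varphi\dd\Phi(\mu_x)=\frac1n\sum_i\int\varphi\dd\Phi(\delta_{x_i}).
\]
The function $y\mapsto\int\varphi\dd\Phi(\delta_y)$ is bounded and Lipschitz, and the measures $\mu_x$, with $n$ arbitrary, are dense in $\Wp(M)$. Hence $\Phi$ is affine.
\end{proof}

This proves (c). Part (a) follows quickly.

\begin{theorem}\label{thm:not2}
If $p\neq2$ and $\dim E\geq2$, then every isometric embedding $\Phi\colon\Wp(E)\to\Wp(F)$ has the form \eqref{eq:product}.
\end{theorem}

\begin{proof}
Put $\nu=\Phi(\delta_0)$ and fix $x\in E$. By Lemma \ref{lem:velocity} there is a field $v$ such that $\Phi(\delta_{tx})=(\id+tv)_\#\nu$ for all $t\in\R$, and the couplings $(\id-tv,\id+tv)_\#\nu$ are optimal. Apply \eqref{eq:monotone} to them, divide by $(2t)^p$, and let $t\to\infty$ through the integers. For $\nu\otimes\nu$-almost all $(z,z')$ we get
\[
|v(z)|^p+|v(z')|^p\leq2\Big|\frac{v(z)+v(z')}2\Big|^p.
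\]
By strict convexity, $v$ is almost everywhere equal to a constant, which we call $Vx$. Thus $\Phi(\delta_x)$ is the translate of $\nu$ by $Vx$. It follows that $V$ preserves distances and $V0=0$, so $V$ is a linear isometry. Theorem \ref{thm:affine} now gives $\Phi(\mu)=(V_\#\mu)*\nu$.

The coupling of $\nu$ and $\Phi(\frac12\delta_0+\frac12\delta_{tx})$ that leaves half of $\nu$ in place and translates the other half by $tVx$ has cost $\frac12|tx|^p$, so it is optimal. For $z,z'\in\supp\nu$, inequality \eqref{eq:monotone} gives
\[
|tVx|^p\leq|z-z'|^p+|z-z'+tVx|^p.
\]
Since $p>1$, letting $t\to\pm\infty$ shows that $\inner{z-z'}{Vx}=0$.
\end{proof}

\subsection{The case of $p=2$ -- exchangeability and sampling schemes}\label{ss:2}

With Section \ref{s:riem} in mind, we allow a slightly more general target.

\begin{definition}[Fibred Wasserstein space]
Let $\sigma$ be a Borel probability measure on a Polish space $S$. The space $\Wt^\sigma(F)$ consists of the laws of the random pairs $(Z,Y)\in S\times F$ with $\law(Z)=\sigma$ and $\Ex|Y|^2<\infty$. Its metric is
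\[
d^\sigma(\alpha,\beta)=\min\big\{\big(\Ex|P-Q|^2\big)^{1/2}:\ \law(Z,P)=\alpha,\ \law(Z,Q)=\beta\big\}.
\]
A minimizing triple $(Z,P,Q)$ is called optimal.
\end{definition}

The minimum is attained by tightness, and the triangle inequality follows by gluing. If $S$ is a point, this is $\Wt(F)$. We need the following form of \eqref{eq:monotone}, which is proved in the Appendix.

\begin{lemma}\label{lem:monotone}
Let $(Z,P,Q)$ be optimal, and let $(P',Q')$ be a conditionally independent copy of $(P,Q)$ given $Z$. Then $\inner{P-P'}{Q-Q'}\geq0$ almost surely.
\end{lemma}

Next we describe the flat pieces of $\Wt^\sigma(F)$.

\begin{lemma}\label{lem:flat}
Let $B$ be an open ball in a finite dimensional Euclidean space $H$, and let $\Psi\colon B\to\Wt^\sigma(F)$ preserve distances. Then there are a random point $Z$ and a random affine map $Y\colon H\to F$ such that
\[
\law(Z,Y(x))=\Psi(x),\qquad\Ex|Y(x)-Y(y)|^2=|x-y|^2\qquad(x,y\in B).
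\]
These properties determine the law of $(Z,Y)$.
\end{lemma}

\begin{proof}
We may assume that $B$ is centred at $0$. Choose $Z$ and random vectors $Y_x$, indexed by the rational points of $B$, such that each $(Z,Y_0,Y_x)$ is optimal for $\Psi(0),\Psi(x)$. The elements $v_x=Y_x-Y_0$ of $L^2$ satisfy $\|v_x\|=|x|$ and $\|v_x-v_y\|\geq|x-y|$. Hence $\Ex\inner{v_x}{v_y}\leq\inner xy$. For $y=-x$ this forces $v_{-x}=-v_x$. Replacing $y$ by $-y$ then shows that $\Ex\inner{v_x}{v_y}=\inner xy$. So $x\mapsto v_x$ extends to a linear isometry of $H$ into $L^2$. Choosing representatives on a basis turns $Y(x)=Y_0+v_x$ into a random affine map, and it has the required properties by continuity.

Given two solutions $Y$ and $Y'$, glue them so that they share $Z$ and $Y(0)=Y'(0)$. Their linear parts satisfy $\|v_x+v_x'\|\geq d^\sigma(\Psi(x),\Psi(-x))=2|x|$ for $x\in B$. Thus $v_x=v_x'$.
\end{proof}

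Let $E_0$ be the linear span of an orthonormal basis $e_1,e_2,\dots$ of $E$. We call a probability measure \emph{dyadic} if it has finite support in $E_0$ and its weights are dyadic rationals. The next proposition is the core of the paper.

\begin{proposition}\label{prop:fibred}
Let $\dim E\geq2$, and let $\Phi$ be a distance preserving map from the dyadic measures in $\Wt(E)$ to $\Wt^\sigma(F)$. Then
\begin{equation}\label{eq:fibred}
\Phi(\mu)=\law\Big(Z,\ b+V(Z)m(\mu)+\sum_iA_i\big(X_i-m(\mu)\big)\Big),
\end{equation}
where the $X_i$ are independent samples from $\mu$, independent of $(Z,b,A_1,A_2,\dots)$, and
\begin{itemize}
\item[(i)] $V(z)\colon E_0\to F$ is linear, measurable in $z$, and $\Ex|V(Z)x|^2=|x|^2$;
\item[(ii)] the random operators $A_i$ satisfy \eqref{eq:S1}, with $\Ex\sum_iw_i=1$;
\item[(iii)] \eqref{eq:S2} holds for a conditionally independent copy of $(b,A_1,A_2,\dots)$ given $Z$.
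\end{itemize}
\end{proposition}

\begin{proof}
Let $C=\{0,1\}^{\N}$ carry the fair coin-tossing measure $\tau$. A \emph{cell of level $k$} is obtained by fixing the first $k$ digits. A permutation $\pi$ of these $2^k$ cells acts on $C$ by changing the first $k$ digits. Let $\mathcal D$ be the space of locally constant functions $C\to E_0$. The dyadic measures are the measures $f_\#\tau$ with $f\in\mathcal D$. The letters $\varphi,\psi$ will denote locally constant real functions on $C$.

\smallskip
\emph{Step 1: an exchangeable random linear map.}
For an integer $2\leq d\leq\dim E$, let $H_{k,d}\subset\mathcal D$ consist of the functions that are constant on the cells of level $k$ and take values in the span of $e_1,\dots,e_d$. We give it the norm of $L^2(\tau)$. Let $\Omega\subset H_{k,d}$ be the set of functions with $2^k$ distinct values. It is the complement of finitely many subspaces of codimension $d\geq2$, so it is open, dense and connected.

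The map $f\mapsto\Phi(f_\#\tau)$ preserves distances on a small ball around each point of $\Omega$. Lemma \ref{lem:flat} represents it there by a random affine map $f\mapsto b+Tf$. By uniqueness on smaller balls, the law of $(Z,b,T)$ is locally constant on $\Omega$, hence constant. By density,
\begin{equation}\label{eq:rep}
\law(Z,b+Tf)=\Phi(f_\#\tau),\qquad\Ex|Tf|^2=\int|f|^2\dd\tau
\end{equation}
for all $f\in H_{k,d}$, and these identities determine the law of $(Z,b,T)$. In particular, the laws obtained for different $(k,d)$ are consistent. Kolmogorov's theorem yields a random linear map $T\colon\mathcal D\to F$ satisfying \eqref{eq:rep} on all of $\mathcal D$. The map $T^\pi f=T(f\circ\pi)$ satisfies \eqref{eq:rep} as well. Therefore
\begin{equation}\label{eq:exch}
\law(Z,b,T^\pi)=\law(Z,b,T)\qquad\text{for every permutation $\pi$ of cells.}
\end{equation}

\smallskip
\emph{Step 2: consequences of monotonicity.}
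The space $\mathcal D$ has a countable linear basis, so the pairs $(b,T)$ form a Polish space under pointwise convergence. Let $\Sigma_z$ be the support of the conditional law of $(b,T)$ given $Z=z$. Suppose that $f,g\in\mathcal D$ form an optimal pair of random variables on $(C,\tau)$. Then $(Z,b+Tf,b+Tg)$ is optimal by \eqref{eq:rep}. We apply Lemma \ref{lem:monotone} to a countable dense set of optimal pairs in each $H_{k,d}\times H_{k,d}$. By continuity, for almost every $z$ the following holds. If $(b,T),(b',T')\in\Sigma_z$ and $R=T-T'$, then
\begin{equation}\label{eq:key}
\inner{b-b'+Rf}{b-b'+Rg}\geq0\qquad\text{for all optimal pairs }(f,g).
\end{equation}

Write $T_\varphi x=T(\varphi x)$ and $R_\varphi x=R(\varphi x)$ for $x\in E_0$. We insert four kinds of optimal pairs into \eqref{eq:key}.

The constants $f=x$ and $g=-x$ give $|R_1x|\leq|b-b'|$ for all $x$, so $R_1=0$. Thus $T_1$ is a function $V(Z)$ of $Z$, and (i) holds.

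The pairs $(0,tg)$ with $t\in\R$ give
\begin{equation}\label{eq:perp}
b-b'\perp R\mathcal D.
\end{equation}
Also, replacing $(f,g)$ by $(tf,tg)$ and letting $t\to\infty$, we get $\inner{Rf}{Rg}\geq0$ for all optimal pairs.

If $x\perp y$, then both pairs $(\varphi x,\pm\psi y)$ are optimal, since all couplings of their marginals have the same cost. So the bilinear form $\inner{R_\varphi x}{R_\psi y}$ vanishes whenever $x\perp y$. Testing it on $(e_i,e_j)$ and $(e_i+e_j,e_i-e_j)$ shows that it is a multiple of $\inner xy$. In particular, $R_\varphi$ extends to a bounded operator on $E$, and $R_\varphi^*R_\psi$ is a multiple of the identity. From now on we identify such operators with real numbers.

Finally, let $I,J\subset C$ be disjoint finite unions of cells. The pair $(1_Ix,-1_Jx)$ is optimal, because its inner product is zero, while that of any other coupling is nonpositive. Hence
\begin{equation}\label{eq:sign}
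R_{1_I}^*R_{1_J}\leq0.
\end{equation}

\smallskip
\emph{Step 3: a random measure on $C$.}
By \eqref{eq:exch}, almost surely all the pairs $(b,T^\pi)$ lie in $\Sigma_Z$. Fix such an outcome and a level $k\geq2$, and write $t_I=T_{1_I}$ for the cells $I$ of this level. Applying \eqref{eq:sign} to $R=T-T^\pi$ for a suitable $\pi$, we find that
\[
(t_I-t_K)^*(t_J-t_L)\ \text{is a nonpositive number whenever $I\neq J$ and $K\neq L$.}
\]
If the four cells are distinct, we may interchange $J$ and $L$, so this number is zero. It follows that for distinct $I,J,K$ the number
\[
\varrho(I)=(t_I-t_J)^*(t_I-t_K)
\]
is nonnegative and does not depend on $J$ and $K$. Adding two such identities gives $(t_I-t_J)^*(t_I-t_J)=\varrho(I)+\varrho(J)$. By bilinearity, $T_\varphi^*T_\psi=\sum_I\varphi(I)\psi(I)\varrho(I)$ for all $\varphi,\psi$ of level $k$ with $\tau$-mean zero. Using this formula at level $k+1$ for $1_I-1_J$ and $1_I-1_K$, we see that $\varrho(I)$ is the sum of the values of $\varrho$ on the two halves of $I$. So $\varrho$ extends to a finite Borel measure on $C$, and
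\begin{equation}\label{eq:gram}
T_\varphi^*T_\psi=\int\varphi\psi\dd\varrho\qquad\text{whenever }\int\varphi\dd\tau=\int\psi\dd\tau=0.
\end{equation}

Enumerate the atoms $u_1,u_2,\dots$ of the random measure $\varrho$ measurably. Let $w_i$ be their masses, and let $\varrho_c$ be the nonatomic part of $\varrho$. Let $I_{i,k}$ be the cell of level $k$ containing $u_i$, and $J_k$ the first cell of level $k$ with least $\varrho$-mass. Then $1_{I_{i,k}}-1_{J_k}\to1_{\{u_i\}}$ in $L^2(\varrho)$. By \eqref{eq:gram}, the limit
\[
A_i=\lim_{k\to\infty}\big(t_{I_{i,k}}-t_{J_k}\big)
\]
exists in operator norm. If there are only finitely many atoms, we set the remaining $A_i$ and $w_i$ equal to zero. The operators $A_i$ satisfy \eqref{eq:S1}, and $A_i^*T_\varphi=w_i\varphi(u_i)$ for $\varphi$ of mean zero. Hence, for $\varphi,\psi$ of mean zero,
\[
T_\varphi=\sum_i\varphi(u_i)A_i+D_\varphi,\qquad\text{where}\quad D_\varphi^*D_\psi=\int\varphi\psi\dd\varrho_c.
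\]

\smallskip
\emph{Step 4: independent samples.}
Let $\pi_k$ be a uniformly random permutation of the cells of level $k$, independent of $(Z,b,T)$. We condition on $(Z,b,T)$ and let $k\to\infty$. Distinct atoms eventually lie in distinct cells. So any finitely many of the points $\pi_k(u_i)$ converge jointly in law to independent points $U_i$ with law $\tau$.

Fix $x\in E_0$ and $e\in F$. On functions of mean zero we have $\inner{D_\varphi x}{e}=\int\varphi g\dd\varrho_c$ for some $g\in L^2(\varrho_c)$. Put $c_I=\int_Ig\dd\varrho_c$ for the cells $I$ of level $k$. If $\varphi$ has mean zero and $k$ is large, then the values of $\varphi\circ\pi_k$ on two distinct cells have covariance $-\|\varphi\|_{L^2(\tau)}^2/(2^k-1)$. Therefore
\[
\Ex_{\pi_k}\inner{D_{\varphi\circ\pi_k}x}{e}^2\leq2\|\varphi\|_{L^2(\tau)}^2\sum_Ic_I^2.
\]
This tends to zero, because $\sum_I|c_I|$ is bounded and $\max_I|c_I|\to0$.

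Thus, for functions $\varphi$ of mean zero, any finitely many of the variables $\inner{T_{\varphi\circ\pi_k}x}{e}$ converge in conditional law to the corresponding variables $\inner{\sum_i\varphi(U_i)A_ix}{e}$. On the other hand, by \eqref{eq:exch} the law of $(Z,b,T^{\pi_k})$ is that of $(Z,b,T)$ for every $k$. Without changing this law, we may therefore assume that
\begin{equation}\label{eq:T}
Tf=V(Z)\bar f+\sum_iA_i\big(f(U_i)-\bar f\big),\qquad\bar f=\int f\dd\tau,
\end{equation}
where the $U_i$ have law $\tau$ and are independent of each other and of $(Z,b,A_1,A_2,\dots)$. Now \eqref{eq:rep} gives \eqref{eq:fibred} and $\Ex\sum_iw_i=1$.

\smallskip
\emph{Step 5: proof of (iii).}
Take a conditionally independent copy $(b',(A_j'),(U_j'))$ given $Z$, and put $A=\sum_iA_i$ and $A'=\sum_jA_j'$. Almost surely the points $U_i,U_j'$ are all distinct, and \eqref{eq:perp} and \eqref{eq:sign} hold with
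\[
R_{1_I}=\sum_{U_i\in I}A_i-\sum_{U_j'\in I}A_j'-\tau(I)(A-A').
\]
Choose disjoint finite unions of cells $I,J$ of measure $\frac14$ that avoid $U_1,U_1',\dots,U_n,U_n'$. As $n\to\infty$, both $R_{1_I}$ and $R_{1_J}$ tend to $-\frac14(A-A')$ in norm. By \eqref{eq:sign}, $A=A'$. Next, let $I$ and $J$ be cells shrinking to $U_i$ and $U_j'$. Then $R_{1_I}\to A_i$ and $R_{1_J}\to-A_j'$. So \eqref{eq:sign} shows that $A_i^*A_j'$ is a nonnegative number, and \eqref{eq:perp} shows that $A_i^*(b-b')=0$.
\end{proof}

\begin{theorem}\label{thm:2}
If $\dim E\geq2$, then every isometric embedding $\Phi\colon\Wt(E)\to\Wt(F)$ has the form \eqref{eq:sampling}.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:fibred} with $S$ a point. Then $V$ extends to a linear isometry on $E$, and $b$ has law $\Phi(\delta_0)$. The operator $A=\sum_iA_i$ is deterministic, hence so is $A^*A=\sum_iw_i$. Thus $\sum_iw_i=1$, and we have a sampling scheme. Formula \eqref{eq:sampling} holds on the dense set of dyadic measures. Both of its sides are continuous, by Proposition \ref{prop:converse}.
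\end{proof}

\begin{corollary}\label{cor:low}
Let $n\geq2$ and $1<p<\infty$.
\begin{itemize}
\item[(i)] If $l<2n$, then every isometric embedding $\Wt(\R^n)\to\Wt(\R^l)$ has the form
\[
\Phi(\mu)=\big(x\mapsto Vm(\mu)+A(x-m(\mu))\big)_\#\mu*\nu,
\]
where $V,A$ are linear isometries and $\nu$ is supported on a translate of $(A\R^n)^\perp$. This fails for $l\geq2n$.
\item[(ii)] Every isometric embedding of $\Wp(\R^n)$ into itself is onto.
\end{itemize}
\end{corollary}

\begin{proof}
The nonzero operators $A_i$ of a sampling scheme have pairwise orthogonal ranges of dimension $n$. If $l<2n$, exactly one of them is nonzero, and it equals the deterministic operator $A=\sum_iA_i$. This gives the formula, with $\nu=\law(b)$. For $l\geq2n$ the tensorization map of Section \ref{s:examples} is not of this form. If $l=n$, then in this formula and in \eqref{eq:product} the linear isometries are invertible and $\nu$ is a Dirac measure. This proves (ii).
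\end{proof}

The bijections of \cite{GTV3} can be read off from \eqref{eq:sampling} in any dimension. If the range of $\Phi$ contains a Dirac measure, then $b$ is constant. If it also contains a two-point measure, then almost surely only one $A_i$ is nonzero.

\section{Isometric embeddings over Riemannian manifolds and finite coverings}\label{s:riem}

In this section $M$ and $N$ are manifolds, $\dim M\geq2$, and $\Phi\colon\Wp(M)\to\Wp(N)$ is an isometric embedding. We put $\kappa_y=\Phi(\delta_y)$. A linear map $B$ is \emph{conformal with factor} $\lambda\geq0$ if $B^*B=\lambda^2\id$. A vector $h\in T_yM$ is \emph{minimizing} if $d(y,\exp_yh)=|h|$.

Let $\kappa\in\Wt(N)$, and let $Y$ be a square integrable random tangent vector at a point $Z$ with law $\kappa$. Using a Borel orthonormal frame of $TN$, we regard $\law(Z,Y)$ as an element of $\Wt^\kappa(\R^{\dim N})$. We call $(Z,Y)$ an \emph{initial velocity} at $\kappa$ if
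\[
\dwt\big(\kappa,\law(\exp_Z(tY))\big)=t\big(\Ex|Y|^2\big)^{1/2}\qquad\text{for all small }t>0.
\]
Every geodesic issuing from $\kappa$ is of the form $\law(\exp_Z(tY))$ for an initial velocity \cite[Corollary 7.22]{V}. The following description of the tangent cone is due to Gigli \cite{G} for compact manifolds. The Appendix contains a proof in our setting.

\begin{lemma}\label{lem:tangent}
For any two initial velocities $(Z,Y)$ and $(Z',Y')$ at $\kappa$,
\[
\lim_{t\downarrow0}\frac1t\,\dwt\big(\law(\exp_Z(tY)),\law(\exp_{Z'}(tY'))\big)=d^\kappa\big(\law(Z,Y),\law(Z',Y')\big).
\]
In particular, a geodesic determines the law of its initial velocity.
\end{lemma}

\begin{theorem}\label{thm:normal}
Fix $y\in M$, and let $Z$ have law $\kappa_y$.
\begin{itemize}
\item[(i)] Suppose that $\Phi$ is affine, as it is whenever $p\neq2$. Then there is a measurable field of conformal maps $V_y(z)\colon T_yM\to T_zN$, with factors $\lambda_y(z)$ satisfying $\Ex\lambda_y(Z)^p=1$, such that $V_y(\cdot)h$ is the velocity field of $t\mapsto\kappa_{\exp_y(th)}$ at $t=0$ for every $h\in T_yM$.
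\item[(ii)] Suppose that $p=2$. Then there are linear maps $V(Z),A_1,A_2,\ldots\colon T_yM\to T_ZN$ with the properties (i)--(iii) of Proposition \ref{prop:fibred}, for $b=0$, such that
\begin{equation}\label{eq:normal}
\Phi\big(\law(\exp_yX)\big)=\law\Big(\exp_Z\Big(V(Z)\Ex X+\sum_iA_i(X_i-\Ex X)\Big)\Big)
\end{equation}
for every square integrable random minimizing vector $X\in T_yM$. Here the $X_i$ are independent copies of $X$, independent of $(Z,A_1,A_2,\dots)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $v_h$ be the fields of Lemma \ref{lem:derivative} for $n=1$. Take $h,k,k'\in T_yM$ with $\inner hk=\inner h{k'}$, and compare the measures
\[
\tfrac12\big(\delta_y+\delta_{\exp_y(th)}\big)\qquad\text{and}\qquad\tfrac12\big(\delta_{\exp_y(t\eps k)}+\delta_{\exp_y(t\eps k')}\big).
\]
Since $\Phi$ is affine, their images are the averages, over $z$ with respect to $\kappa_y$, of the analogous two-point measures built from $v_h(z),v_k(z),v_{k'}(z)$. We couple these optimally for each $z$ and let $t\downarrow0$. With
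\[
c_\eps(h,k,k')=\min\big\{|h-\eps k|^p+|\eps k'|^p,\ |h-\eps k'|^p+|\eps k|^p\big\},
\]
this gives $c_\eps(h,k,k')\leq\int c_\eps(v_h,v_k,v_{k'})\dd\kappa_y$. The two sides agree at $\eps=0$. Comparing their right derivatives there, we obtain
\[
\int\max\big\{\inner{v_h^\sharp}{v_k},\inner{v_h^\sharp}{v_{k'}}\big\}\dd\kappa_y\leq\inner{h^\sharp}{k}.
\]
By \eqref{eq:pairing}, each of the two functions under the maximum has integral $\inner{h^\sharp}k$. So they agree almost everywhere, that is, $\inner{v_h}{v_k}=\inner{v_h}{v_{k'}}$.

For $h\neq0$ we choose $k'=|h|^{-2}\inner hk\,h$ and get $\inner{v_h}{v_k}=\inner hk\,|v_h|^2/|h|^2$. By symmetry, $|v_h|/|h|=|v_k|/|k|$ whenever $\inner hk\neq0$. Hence this quotient is a function $\lambda_y$ that does not depend on $h$, and $\inner{v_h}{v_k}=\lambda_y^2\inner hk$ almost everywhere for all $h,k$. Define $V_y(z)$ on an orthonormal basis by $V_y(z)e_j=v_{e_j}(z)$. The last identity shows that $V_y(z)$ is conformal and that $|v_h-V_yh|^2=0$ almost everywhere.

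(ii) Let $X$ have a dyadic law $\mu$ on $T_yM$. For small $t\geq0$ the curve $\law(\exp_y(tX))$ is a geodesic, and it is one for $0\leq t\leq1$ if $X$ is minimizing. Let $\Phi_*(\mu)$ be the law of the initial velocity of its image under $\Phi$. By Lemma \ref{lem:tangent}, applied at $\delta_y$ and at $\kappa_y$, the map $\Phi_*$ preserves distances. So Proposition \ref{prop:fibred} applies to it. The choice $\mu=\delta_0$ shows that $b=0$. Following the geodesic up to time $1$ gives \eqref{eq:normal} for minimizing $X$ with dyadic law. A general $X$ is an $L^2$-limit of such vectors, on an atomless probability space, and both sides of \eqref{eq:normal} then converge weakly.
\end{proof}

When the dimensions are equal, the part of $\kappa_y$ that moves has to be discrete.

\begin{lemma}\label{lem:isolated}
Let $\dim N=\dim M$, let $Z$ have law $\kappa_y$, and let $B(z)\colon T_yM\to T_zN$ be a measurable field of conformal maps. Let $\xi$ be independent of $Z$ and take the values $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. Suppose that the pair $\big(Z,\exp_Z(\xi B(Z)h)\big)$ is optimal for all small $h\in T_yM$. Then $\kappa_y$-almost every $z$ with $B(z)\neq0$ is an isolated point of $\supp\kappa_y$.
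\end{lemma}

\begin{proof}
For almost every $z$, the point $(z,B(z))$ lies in the support of the law of $(Z,B(Z))$. Fix such a $z$ with $B(z)\neq0$. As $B(z)$ is invertible, every $z'\in\supp\kappa_y$ close enough to $z$ equals $\exp_z(\frac12B(z)h)$ for a small $h$. Both $(z,\exp_z(B(z)h))$ and $(z',z')$ lie in the support of the corresponding optimal coupling. So \eqref{eq:monotone} gives $|B(z)h|^p\leq2^{1-p}|B(z)h|^p$. Thus $h=0$ and $z'=z$.
\end{proof}

We can now prove (d). The converse direction was checked in Section \ref{s:examples}.

\begin{theorem}\label{thm:cover}
Suppose that $\dim N\leq\dim M$. If $p=2$, suppose also that $M$ is not a Riemannian product $M'\times\R$. Then $\Phi$ has the form \eqref{eq:lift} for a finite Riemannian covering $\proj\colon N\to M$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\Phi$ is affine.}
By Theorem \ref{thm:affine} we only need to consider $p=2$. Fix $y\in M$ and apply Theorem \ref{thm:normal}(ii). The nonzero $A_i$ have pairwise orthogonal ranges of dimension $\dim M$, and $\Ex\sum_iw_i=1$. Hence $\dim N=\dim M$ and at most one $A_i$ is nonzero. By \eqref{eq:S2}, the sum of the $A_i$ is a function $A(Z)$ of $Z$. It is conformal, and \eqref{eq:normal} becomes
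\begin{equation}\label{eq:one}
\Phi\big(\law(\exp_yX)\big)=\law\Big(\exp_Z\big(A(Z)X+(V(Z)-A(Z))\Ex X\big)\Big),
\end{equation}
with $X$ independent of $Z$. It suffices to prove that $V=A$ almost everywhere. Since $\Ex|V(Z)h|^2=|h|^2=\Ex|A(Z)h|^2$ for all $h$, it is enough to do so where $A\neq0$. By \eqref{eq:one}, Lemma \ref{lem:isolated} applies with $B=A$. So we only have to consider an isolated point $z$ of $\supp\kappa_y$.

Put $w=\kappa_y(\{z\})>0$ and $L=V(z)-A(z)$, and choose a closed ball $K$ around $z$ that meets $\supp\kappa_y$ only in $z$. For $x\in M$ let $\mu_{\eps,x}=(1-\eps)\delta_y+\eps\delta_x$. If $x=\exp_yh$ with $h$ minimizing, then by \eqref{eq:one} the measure $\Phi(\mu_{\eps,x})$ gives mass at least $(1-\eps)w$ to the point $\exp_z(\eps Lh)$. As $\eps\to0$, we have $\Phi(\mu_{\eps,x})\to\kappa_y$ uniformly for $x$ in bounded sets. For small $\eps$ this point is therefore interior to $K$, and it is the only atom of $\Phi(\mu_{\eps,x})$ in $K$ of mass greater than $\frac23w$. In particular, $u(x)=Lh$ does not depend on the choice of the minimizing vector $h$.

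We claim that $u\colon M\to T_zN$ is affine along all geodesics of $M$. This is clear near a time at which the geodesic passes through $y$. Let $\gamma\colon[-1,1]\to M$ be a minimizing segment that is short compared with its distance from $y$. Then $\mu_{\eps,\gamma(t)}$ is a geodesic, and so is its image. By Lemma \ref{lem:velocity}, the atom at $\exp_z(\eps u(\gamma(0)))$ travels along a geodesic $c$ of $N$, and $c(t)$ has mass at least $(1-\eps)w$ at time $t$. For small $\eps$, it follows that $c(t)=\exp_z(\eps u(\gamma(t)))$ whenever $c(t)\in K$. These points are interior to $K$, so by continuity the equality holds for all $t$. Dividing normal coordinates at $z$ by $\eps$ and letting $\eps\to0$, we conclude that $u\circ\gamma$ is affine.

A manifold carrying a nonconstant real function that is affine along all geodesics is a Riemannian product $M'\times\R$ \cite{I}. So $u$ is constant, and $L=0$.

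\smallskip
\emph{Step 2: moving atoms.}
Now Theorem \ref{thm:normal}(i) applies for every $p$. In particular, $\dim N=\dim M$. Call $(y,z)\in M\times N$ \emph{active} if $z$ is an atom of $\kappa_y$ and $\lambda_y(z)>0$. Lemma \ref{lem:isolated}, applied with $B=V_y$, shows that active pairs exist. They have two properties.

First, if $(y,z)$ is active and $y'\neq y$, then
\begin{equation}\label{eq:nocollision}
z\notin\supp\kappa_{y'}.
\end{equation}
Indeed, for small $h\neq0$ the measures $\frac12(\delta_{\exp_y(\pm h)}+\delta_{y'})$ have transport cost $\frac12|2h|^p$. Therefore
\[
\tfrac12\big(\exp(-V_yh),\exp(V_yh)\big)_\#\kappa_y+\tfrac12(\id,\id)_\#\kappa_{y'}
\]
is an optimal coupling of their images. If $z\in\supp\kappa_{y'}$, then its support contains both $(z,z)$ and the pair of endpoints of a nontrivial minimizing segment with midpoint $z$. This contradicts \eqref{eq:monotone}.

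Second, if $(y,z)$ is active and $h\in T_yM$, then
\begin{equation}\label{eq:transport}
(y_1,z_1)=\big(\exp_yh,\ \exp_z(V_y(z)h)\big)
\end{equation}
is active, with $\kappa_{y_1}(\{z_1\})=\kappa_y(\{z\})$ and $\lambda_{y_1}(z_1)=\lambda_y(z)$. To see this, suppose first that $h\neq0$ and that $\gamma(t)=\exp_y(th)$ is minimizing on a neighbourhood of $[0,1]$. Put $c(t)=\exp_z(tV_y(z)h)$. By Lemma \ref{lem:velocity}, $\kappa_{\gamma(t)}=\exp(tV_yh)_\#\kappa_y$, so $\kappa_{y_1}(\{z_1\})\geq\kappa_y(\{z\})$. The uniqueness statement of that lemma, used at time $1$, gives $c'(1)=V_{y_1}(z_1)\gamma'(1)$. Hence the two factors agree. Reversing time gives the opposite inequality for the masses. For a general $h$, we cut $\gamma$ into finitely many short pieces and repeat the argument.

\smallskip
\emph{Step 3: the covering.}
Fix an active pair $(y_0,z_0)$, with mass $w$ and factor $\lambda$. Since $V_{y_0}(z_0)$ is invertible and $N$ is complete and connected, \eqref{eq:transport} shows that every $z\in N$ belongs to an active pair $(y,z)$ with the same $w$ and $\lambda$. By \eqref{eq:nocollision}, this $y=\proj(z)$ is unique, and $\supp\kappa_y=\proj^{-1}(y)$ for every $y\in M$. So $\kappa_y$ is the uniform measure on a fibre of $1/w$ points, and $\lambda^p=\int\lambda_y^p\dd\kappa_y=1$.

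Finally, \eqref{eq:transport} says that $\proj(\exp_z(V_y(z)h))=\exp_yh$ for $y=\proj(z)$. Thus $\proj$ is smooth, and its differential at $z$ is the linear isometry $V_y(z)^{-1}$. A local isometry between complete connected manifolds is a covering. Since $\Phi$ is affine, it is given by \eqref{eq:lift}.
\end{proof}

\begin{corollary}\label{cor:simply}
Under the assumptions of Theorem \ref{thm:cover}, suppose that $\pi_1(M)$ has no proper subgroup of finite index, or that the range of $\Phi$ contains a Dirac measure. Then $\Phi$ is the push-forward by an isometry of $M$ onto $N$.
\end{corollary}

\begin{proof}
In both cases $\deg\proj=1$.
\end{proof}

For example, let $M$ be a hyperbolic space of dimension at least two and $1<p<\infty$. Then every distance preserving map of $\Wp(M)$ into itself is onto and is induced by an isometry of $M$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:velocity}]
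By \cite[Corollary 7.22]{V} for manifolds and \cite[Theorem 7.2.2]{AGS} for Hilbert spaces, $\alpha_t$ is the law at time $t$ of a random minimizing geodesic whose endpoints form an optimal pair. Write this geodesic as $\exp_Z(tY_0)$, so that $\Ex|Y_0|^p=s^p$. Let $Y$ be as in the statement, and realize $Y$ and $Y_0$ over the same point $Z$, conditionally independently. For small $t>0$,
\[
2ts\leq\big\|d\big(\exp_Z(-tY_0),\exp_Z(tY)\big)\big\|_p\leq t\,\big\||Y_0|+|Y|\big\|_p\leq2ts.
\]
So almost surely $|Y|=|Y_0|$, and the broken geodesic through $Z$ is minimizing. It has no corner, hence $Y=Y_0$. Applied to a copy of $Y_0$, this shows that $Y_0$ is a function $v(Z)$ of $Z$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:monotone}]
Let $\Gamma$ be the event that $\inner{P-P'}{Q-Q'}<0$. Put $\widetilde Q=Q'$ on $\Gamma$ and $\widetilde Q=Q$ elsewhere. Interchanging the two copies preserves both their joint law with $Z$ and the event $\Gamma$. Hence $\law(Z,\widetilde Q)=\law(Z,Q)$, and
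\[
\Ex|P-\widetilde Q|^2=\Ex|P-Q|^2+\Ex\big[1_\Gamma\inner{P-P'}{Q-Q'}\big].
\]
By optimality, $\Gamma$ has probability zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
If we realize both velocities over the same point $Z$, then $t^{-1}d(\exp_Z(tY),\exp_Z(tY'))$ is at most $|Y|+|Y'|$ and tends to $|Y-Y'|$. So the upper limit is at most the right-hand side.

For the lower bound we may rescale both velocities so that their defining identities hold for $t=1$. Let $t_n\downarrow0$ realize the lower limit. Choose copies $(Z_n,Y_n)$ and $(Z_n',Y_n')$ of the two velocities such that $\exp_{Z_n}(t_nY_n)$ and $\exp_{Z_n'}(t_nY_n')$ form an optimal pair. Write $Z_n'=\exp_{Z_n}(t_nD_n)$, with $t_nD_n$ a measurably chosen minimizing vector. By the triangle inequality, $D_n$ is bounded in $L^2$. By tightness and Skorokhod's theorem, we may pass to a subsequence and assume that $Z_n,Z_n'\to Z$ and $(Y_n,Y_n',D_n)\to(Y,Y',D)$ almost surely, where the three limits are tangent at $Z$. A computation in local coordinates gives
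\[
t_n^{-1}d\big(\exp_{Z_n}(t_nY_n),\exp_{Z_n'}(t_nY_n')\big)\to|Y-Y'-D|.
\]
By Fatou's lemma, the square of the lower limit is at least $\Ex|Y-Y'-D|^2$.

Put $\Delta_n=t_n^{-1}\big(d(Z_n',\exp_{Z_n}Y_n)^2-|Y_n|^2\big)$. Since $Z_n'$ has law $\kappa$, we have $\Ex\Delta_n\geq0$. Moreover, $\Delta_n\leq2|Y_n||D_n|+t_n|D_n|^2$. This bound is uniformly integrable, because $Y_n$ has a fixed square integrable law and $D_n$ is bounded in $L^2$. Also $\limsup_n\Delta_n\leq-2\inner YD$ almost surely. If $Y=0$, this follows from the bound just given. Otherwise it follows from
\[
d(Z_n',\exp_{Z_n}Y_n)\leq d\big(Z_n',\exp_{Z_n}(rY_n)\big)+(1-r)|Y_n|
\]
and the first variation formula, where $r>0$ is so small that the distance is smooth near $(Z,\exp_Z(rY))$. Fatou's lemma now yields $\Ex\inner YD\leq0$. Interchanging the two velocities gives $\Ex\inner{Y'}D\geq0$. Consequently,
\[
\Ex|Y-Y'-D|^2\geq\Ex|Y-Y'|^2\geq d^\kappa\big(\law(Z,Y),\law(Z,Y')\big)^2.\qedhere
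\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BSTV1} Z. M. Balogh, E. Str\"oher, T. Titkos and D. Virosztek, \emph{Wasserstein rigidity over $\R^n$ with smooth norms}, arXiv:2511.03640.

\bibitem{BSTV2} Z. M. Balogh, E. Str\"oher, T. Titkos and D. Virosztek, \emph{A generic $p$-Wasserstein space is isometrically rigid}, arXiv:2611.19372.

\bibitem{BTV} Z. M. Balogh, T. Titkos and D. Virosztek, \emph{Isometries and isometric embeddings of Wasserstein spaces over the Heisenberg group}, arXiv:2303.15095.

\bibitem{BK} J. Bertrand and B. Kloeckner, \emph{A geometric study of Wasserstein spaces: isometric rigidity in negative curvature}, Int. Math. Res. Not. (2016), 1368--1386.

\bibitem{CGKS} M. Che, F. Galaz-Garc\'ia, M. Kerin and J. Santos-Rodr\'iguez, \emph{Isometric rigidity of metric constructions with respect to Wasserstein spaces}, arXiv:2410.14648.

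\bibitem{GKMS} F. Galaz-Garc\'ia, M. Kell, A. Mondino and G. Sosa, \emph{On quotients of spaces with Ricci curvature bounded below}, J. Funct. Anal. 275 (2018), 1368--1446.

\bibitem{GTV1} Gy. P. Geh\'er, T. Titkos and D. Virosztek, \emph{On isometric embeddings of Wasserstein spaces -- the discrete case}, J. Math. Anal. Appl. 480 (2019), 123435.

\bibitem{GTV2} Gy. P. Geh\'er, T. Titkos and D. Virosztek, \emph{Isometric study of Wasserstein spaces -- the real line}, Trans. Amer. Math. Soc. 373 (2020), 5855--5883.

\bibitem{GTV3} Gy. P. Geh\'er, T. Titkos and D. Virosztek, \emph{The isometry group of Wasserstein spaces: the Hilbertian case}, J. Lond. Math. Soc. 106 (2022), 3865--3894; arXiv:2102.02037.

\bibitem{G} N. Gigli, \emph{On the inverse implication of Brenier--McCann theorems and the structure of $(\mathcal P_2(M),W_2)$}, Methods Appl. Anal. 18 (2011), 127--158.

\bibitem{I} N. Innami, \emph{Splitting theorems of Riemannian manifolds}, Compositio Math. 47 (1982), 237--247.

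\bibitem{Ka} O. Kallenberg, \emph{Canonical representations and convergence criteria for processes with interchangeable increments}, Z. Wahrsch. Verw. Gebiete 27 (1973), 23--36.

\bibitem{Ki} J. F. C. Kingman, \emph{The representation of partition structures}, J. London Math. Soc. 18 (1978), 374--380.

\bibitem{K} B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Euclidean spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 297--323.

\bibitem{La} J. Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. 8 (1958), 459--466.

\bibitem{L} D. Lenze, \emph{Rigidity of Wasserstein spaces over Riemannian manifolds}, arXiv:2606.21986.

\bibitem{LV} J. Lott and C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009), 903--991.

\bibitem{SR} J. Santos-Rodr\'iguez, \emph{On isometries of compact $L^p$-Wasserstein spaces}, Adv. Math. 409 (2022), 108632.

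\bibitem{V} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
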